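\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\one}{\bm{1}}
\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\spr}{\operatorname{spr}}

\title[Two spectral extremal problems for every order]{Spectral radii of complementary graphs and the maximum spread of connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda$ and $\mu$ be the spectral radii of an $n$-vertex graph and its complement. We prove that
$\lambda^2+\lambda\mu+\mu^2\le (n-2)(\lambda+\mu)+n-1$, with equality exactly for complete split graphs and their complements. We then show that, for every $n\ge3$, these graphs span the convex hull of all pairs $(\lambda,\mu)$. This solves the Nordhaus--Gaddum maximization problem for every convex function of the two spectral radii, in particular for every weighted sum. Our second result is that, for all $n\ge6$ and $1/2\le\alpha<1$, the clique $K_{n-1}$ with a pendant edge is the unique connected $n$-vertex graph of maximum $A_\alpha$-spread. The case $\alpha=1/2$ completes the proof of the $Q$-spread conjecture of Cvetkovi\'c, Rowlinson and Simi\'c, whose maximization part was known for sufficiently large $n$.
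\end{abstract}

\maketitle

\section{Introduction}

We study two extremal problems in which the objective depends on a pair of graph eigenvalues. For a simple graph $G$ of order $n$, let $A(G)$ be its adjacency matrix, $D(G)$ its diagonal matrix of degrees, and $Q(G)=D(G)+A(G)$ its signless Laplacian. Write $\lambda_1(G)$ for the largest eigenvalue of $A(G)$, and $q_1(G)\ge\cdots\ge q_n(G)$ for the eigenvalues of $Q(G)$. The \emph{$Q$-spread} is $s_Q(G)=q_1(G)-q_n(G)$. The \emph{complete split graph} $CS_{n,\omega}$ is the join of $K_\omega$ with $n-\omega$ isolated vertices, and $K_{n-1}^+$ is $K_{n-1}$ with a pendant edge. Our starting point is the following pair of conjectures.

\begin{conjecture}[\cite{ABC}]\label{conj:NG}
Among graphs of order $n$, the sum $\lambda_1(G)+\lambda_1(\overline G)$ is largest exactly when $G$ or $\overline G$ is $CS_{n,\omega}$ with $\omega=\lfloor n/3\rfloor$, or also $\omega=\lceil n/3\rceil$ if $n\equiv2\pmod 3$.
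\end{conjecture}

\begin{conjecture}[\cite{CRS,OLAK}]\label{conj:Q}
For $n\ge6$, the graph $K_{n-1}^+$ has the largest $Q$-spread among connected graphs of order $n$.
\end{conjecture}

Liu \cite{Liu} proved both for sufficiently large $n$, and Cheng and Weng \cite{CW} later proved the first for all $n$. In Section \ref{sec3} we pass from the sum in Conjecture \ref{conj:NG} to an arbitrary convex function, for all $n$. In Section \ref{sec4} we prove Conjecture \ref{conj:Q} in full, together with its $A_\alpha$ generalization.

\subsection{Nordhaus--Gaddum type inequalities}

Nosal \cite{Nosal} bounded $\lambda_1(G)+\lambda_1(\overline G)$ by $\sqrt2(n-1)$, and Nikiforov \cite{Nik07} conjectured that the maximum is $4n/3+O(1)$. Csikv\'ari \cite{Csi} reduced the problem to threshold graphs and lowered the leading constant to $(1+\sqrt3)/2$. Terpai \cite{Ter} obtained $4n/3-1$ using graph limits, on which \cite{Liu} also relies. The proof in \cite{CW} uses row-sum bounds and a case analysis modulo $3$. For sums involving other eigenvalues, see \cite{AAA}.

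The sum measures the set of pairs $(\lambda_1(G),\lambda_1(\overline G))$ in one direction only. We determine its extent in every direction. Put
\[
f_n(\lambda,\mu)=(n-2)(\lambda+\mu)+n-1-\lambda^2-\lambda\mu-\mu^2,
\]
and let $\mathcal C_n$ consist of the graphs $CS_{n,\omega}$, $1\le\omega\le n-1$, and their complements.

\begin{theorem}\label{thm:ellipse}
Every graph $G$ of order $n\ge2$ satisfies $f_n(\lambda_1(G),\lambda_1(\overline G))\ge0$. Equality holds if and only if $G\in\mathcal C_n$.
\end{theorem}

The same quadratic form occurs in \cite[Lemma 5.1]{CW}, in a counting inequality for two integer parameters that bound the spectral radii. Theorem \ref{thm:ellipse} comes instead from an exact identity for the Perron vectors. Maximizing over the ellipse $f_n\ge0$ gives, for $a,b>0$,
\[
a\lambda_1(G)+b\lambda_1(\overline G)\le\frac{(a+b)(n-2)+2\sqrt{(a^2-ab+b^2)(n^2-n+1)}}{3}.
\]
For $a=b=1$ this already improves Terpai's bound. The exact answer is a polygon inscribed in the ellipse.

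\begin{theorem}\label{thm:polygon}
Let $n\ge3$. The convex hull of the pairs $(\lambda_1(G),\lambda_1(\overline G))$, over all graphs of order $n$, is the polygon whose vertices are the pairs with $G\in\mathcal C_n$. These vertices are the points of the arc $\{f_n=0,\ \lambda,\mu\ge0\}$ with at least one integer coordinate.

Consequently, for every convex $\Phi:[0,\infty)^2\to\mathbb R$, the maximum of $\Phi(\lambda_1(G),\lambda_1(\overline G))$ is attained in $\mathcal C_n$. If $\Phi$ is also strictly increasing in each variable, it is attained only in $\mathcal C_n$.
\end{theorem}

For $\Phi=\lambda+\mu$, the comparison of complete split graphs in \cite{ABC} then gives Conjecture \ref{conj:NG}. Elphick and Aouchiche \cite{EA} conjectured that the maximum of this sum is unchanged if $\lambda_1$ is replaced by the square root of the sum of squares of the positive eigenvalues. We do not settle that question.

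\subsection{$Q$-spread of graphs}

The conjecture in \cite{CRS} also describes the connected graphs of minimum $Q$-spread; that part was proved by Das \cite{Das12} and by Fan and Fallat \cite{FF}. For the maximum, a more general question concerns Nikiforov's matrices $A_\alpha(G)=\alpha D(G)+(1-\alpha)A(G)$ \cite{Nik17}. Let $S_\alpha(G)$ be the difference between the largest and least eigenvalues of $A_\alpha(G)$, so that $s_Q=2S_{1/2}$. Lin, Miao and Guo \cite{LMG} conjectured that $K_{n-1}^+$ uniquely maximizes $S_\alpha$ among connected graphs for $n\ge5$ and $1/2\le\alpha<1$. Liu, Fan, Wang and Wang \cite{LFWW} proved this for each fixed $\alpha$ and sufficiently large $n$, within a result on more general eigenvalue combinations.

\begin{theorem}\label{thm:spread}
Let $n\ge6$ and $1/2\le\alpha<1$. Every connected graph $G\ne K_{n-1}^+$ of order $n$ satisfies $S_\alpha(G)<S_\alpha(K_{n-1}^+)$. In particular, every connected graph of order $n$ satisfies
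\[
s_Q(G)\le\sqrt{4n^2-20n+33},
\]
with equality only for $K_{n-1}^+$.
\end{theorem}

The theorem fails for $n=5$, because $s_Q(K_5-e)=s_Q(K_4^+)=\sqrt{33}$. We do not treat $n=5$ with $\alpha>1/2$.

\section{Preliminaries}

\subsection{Notation}

We write $e(G)$, $\Delta(G)$ and $\delta(G)$ for the number of edges, the maximum degree and the minimum degree, and $N_G(v)$ for the neighborhood of $v$. A vertex is \emph{dominating} if it is adjacent to all others. A graph is \emph{threshold} if every induced subgraph has a dominating or an isolated vertex; this class is closed under complementation. The all-ones vector and matrix are $\one$ and $J$. For a real symmetric matrix $M$, let $\spr M$ be its largest eigenvalue minus its least. By the Rayleigh principle, $\spr(M+M')\le\spr M+\spr M'$.

\subsection{Two eigenvalue bounds}

\begin{proposition}[\cite{Sta}]\label{prop:stanley}
Every graph satisfies $\lambda_1(G)(\lambda_1(G)+1)\le2e(G)$.
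\end{proposition}

\begin{proposition}[\cite{Das04,Mer}]\label{prop:das}
A connected graph of order $n\ge2$ satisfies
\[
q_1(G)\le \frac{2e(G)}{n-1}+n-2=2n-2-\frac{2e(\overline G)}{n-1}.
\]
\end{proposition}

\section{Nordhaus--Gaddum type inequalities for spectral radius of graphs}\label{sec3}

In this section $\lambda=\lambda_1(G)$ and $\mu=\lambda_1(\overline G)$. Unless stated otherwise, $\bm x$ and $\bm y$ are corresponding nonnegative eigenvectors, scaled so that
\[
\one\T\bm x=\lambda+1,\qquad \one\T\bm y=\mu+1 .
\]

\begin{lemma}\label{lem:identity}
For every vertex $u$,
\begin{equation}\label{eq:deficit}
(\lambda+1)(1-x_u)=\sum_{v\in N_{\overline G}(u)}x_v,\qquad
(\mu+1)(1-y_u)=\sum_{v\in N_G(u)}y_v .
\end{equation}
Moreover,
\begin{equation}\label{eq:identity}
f_n(\lambda,\mu)=(\lambda+\mu+1)\sum_u(1-x_u)(1-y_u).
\end{equation}
\end{lemma}

\begin{proof}
Since $A(\overline G)=J-I-A(G)$, we have $A(\overline G)\bm x=(\lambda+1)(\one-\bm x)$. This is the first equation in \eqref{eq:deficit}, and the second is symmetric. Multiplying by $\bm y\T$ gives $(\lambda+\mu+1)\bm x\T\bm y=(\lambda+1)(\mu+1)$. Hence the right side of \eqref{eq:identity} is
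\[
(\lambda+\mu+1)(n-2-\lambda-\mu)+(\lambda+1)(\mu+1)=f_n(\lambda,\mu).\qedhere
\]
\end{proof}

We will also use the elementary rearrangement
\begin{equation}\label{eq:rearrange}
f_n(\lambda,\mu)=(\lambda+\mu+1)(n-1-\mu)-\lambda(\lambda+1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ellipse}]
By \eqref{eq:deficit}, all entries of $\bm x$ and $\bm y$ are at most $1$, so \eqref{eq:identity} gives the inequality.

Suppose equality holds. By symmetry we may assume that $G$ is connected, so $\bm x$ is positive. By \eqref{eq:deficit}, a non-dominating vertex $u$ has $x_u<1$. Then $y_u=1$ by \eqref{eq:identity}, and $\bm y$ vanishes on $N_G(u)$ by \eqref{eq:deficit}. Thus the non-dominating vertices form an independent set, and $G$ is a complete split graph.

Conversely, $CS_{n,\omega}$ has $\mu=n-1-\omega$ and $\lambda^2-(\omega-1)\lambda-\omega(n-\omega)=0$. Hence $f_n(\lambda,\mu)=0$ by \eqref{eq:rearrange}.
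\end{proof}

To pass from the ellipse to the polygon, we show that a maximizer of a weighted sum is either on the ellipse or well inside it. For equal weights the next lemma is due to Csikv\'ari \cite{Csi}. The proof adapts \cite[Lemma 3.1]{Liu}.

\begin{lemma}\label{lem:threshold}
Let $n\ge3$ and $a,b>0$. Every graph of order $n$ maximizing $a\lambda+b\mu$ is threshold.
\end{lemma}

\begin{proof}
Taking the complement and exchanging $a$ and $b$ if necessary, assume that the maximizer $G$ is connected. In this proof, scale $\bm x$ and $\bm y$ to have unit length.

If $uv$ is an edge and $ax_ux_v<by_uy_v$, the Rayleigh principle shows that deleting $uv$ increases the objective. If $uv$ is a non-edge and $ax_ux_v\ge by_uy_v$, adding it increases the objective. Indeed, $\mu$ drops by at most $2y_uy_v$, while $\lambda$ rises by strictly more than $2x_ux_v$. The rise is strict because $\bm x$ is not an eigenvector of $G+uv$, as the eigenvalue equations at $u$ and at a third vertex show.

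Thus, with $\rho_u=y_u/x_u$, distinct vertices $u,v$ are adjacent exactly when $\rho_u\rho_v\le a/b$. In an induced subgraph with at least two vertices, choose distinct $u$ and $v$ with least and greatest $\rho$, respectively. If they are adjacent, $u$ is dominating in the subgraph. Otherwise $v$ is isolated in it.
\end{proof}

\begin{lemma}\label{lem:gap}
If $G\notin\mathcal C_n$ is a threshold graph of order $n\ge3$, then $f_n(\lambda,\mu)\ge2/7$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Let $R$ be its set of dominating vertices, $S$ the set of isolated vertices of $G-R$, and $K$ the set of remaining vertices. Denote their sizes by $r,s,k$. Since $G$ is threshold and is not a complete split graph, $r,s\ge1$ and $k\ge2$. The graph $G[K]$ has no isolated vertex, so it has a dominating vertex and at least $k-1$ edges.

The vertices of $R$ are isolated in $\overline G$ and $\mu>0$, so $\bm y=0$ on $R$. By \eqref{eq:deficit}, $\bm x=1$ on $R$ and $\bm y=1$ on $S$. Hence $\bm x=r/\lambda$ on $S$. Applying \eqref{eq:deficit} again and using $\one\T\bm y=\mu+1$, we get
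\[
1-x_v\ge\frac{rs}{\lambda(\lambda+1)}\quad(v\in K),\qquad
g:=\sum_{v\in K}(1-y_v)=k+s-1-\mu\ge0 .
\]
Theorem \ref{thm:ellipse} and \eqref{eq:rearrange} give $\lambda(\lambda+1)\le(\lambda+\mu+1)(r+g)$. Therefore, by \eqref{eq:identity},
\begin{equation}\label{eq:gap}
f_n(\lambda,\mu)\ge\frac{(\lambda+\mu+1)rsg}{\lambda(\lambda+1)}\ge\frac{rsg}{r+g}\ge\frac{sg}{1+g}.
\end{equation}
Put $h=k+s$. Proposition \ref{prop:stanley} for $\overline G$ yields
\[
(h-1-g)(h-g)\le h(h-1)-2(k-1),
\]
so $g\ge 2(k-1)/(2h-1)$. Substituting in \eqref{eq:gap},
\[
f_n(\lambda,\mu)\ge\Big(\frac2s+\frac1{k-1}+\frac1{2s(k-1)}\Big)^{-1}\ge\frac27.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
Let $\Gamma$ be the arc $\{f_n=0,\ \lambda,\mu\ge0\}$. By \eqref{eq:rearrange}, it has exactly one point for each $\mu\in[0,n-1]$ and no others. It runs from $(n-1,0)$ to $(0,n-1)$. On the line $\lambda+\mu=n-1$ we have $f_n=\lambda\mu$, so $\Gamma$ lies in the region $\lambda+\mu\ge n-1$. There both partial derivatives of $f_n$ are negative. Thus $\Gamma$, being part of an ellipse, is the graph of a strictly decreasing, strictly concave function.

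Let $V_0,\dots,V_\ell$ be the points of $\Gamma$ with an integer coordinate, in order of increasing $\mu$. The graph $CS_{n,\omega}$ gives the point of $\Gamma$ with $\mu=n-1-\omega$, so the $V_i$ are exactly the points given by $\mathcal C_n$. Write $V_{i+1}-V_i=(-b_i,a_i)$, so that $0<a_i,b_i\le1$. Let $a_i\lambda+b_i\mu=c_i$ be the line through $V_i$ and $V_{i+1}$. The polygon with vertices $V_0,\dots,V_\ell$ is defined by
\begin{equation}\label{eq:sides}
\lambda+\mu\ge n-1,\qquad a_i\lambda+b_i\mu\le c_i\quad(0\le i<\ell).
\end{equation}
Every graph satisfies the first inequality, because $\lambda_1$ is at least the average degree.

Fix $i$. For every real $\xi$,
\[
f_n\big((1-\xi)V_i+\xi V_{i+1}\big)=\xi(1-\xi)(a_i^2-a_ib_i+b_i^2)\le\frac14 .
\]
The convex set $\{f_n>1/4\}$ therefore misses the $i$th line. It contains the origin, so it lies in the open half-plane $a_i\lambda+b_i\mu<c_i$.

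A graph maximizing $a_i\lambda+b_i\mu$ has value at least $c_i$, and hence has $f_n\le1/4<2/7$. By Lemmas \ref{lem:threshold} and \ref{lem:gap}, it belongs to $\mathcal C_n$. So the maximum is $c_i$, and every graph outside $\mathcal C_n$ satisfies $a_i\lambda+b_i\mu<c_i$. This proves the statement about the convex hull.

A convex function on a polygon attains its maximum at a vertex. Finally, if $G\notin\mathcal C_n$, then $(\lambda+\varepsilon,\mu+\varepsilon)$ satisfies \eqref{eq:sides} for small $\varepsilon>0$. Thus $G$ cannot maximize a strictly increasing convex function.
\end{proof}

\section{Connected graphs of maximum $Q$-spread and $A_\alpha$-spread}\label{sec4}

We first treat the $Q$-spread, with enough room to spare for the other values of $\alpha$. Let $H=\overline G$ and $m=e(H)$, and let $B$ be the vertex--edge incidence matrix of $H$. Then
\begin{equation}\label{eq:Q}
Q(G)=(n-2)I+J-BB\T,\qquad B\T\one=2\cdot\one .
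\end{equation}
For $m\ge1$ put
\[
u=2n-2-q_1(G)\ge0,\qquad t=n-2-q_n(G),\qquad \sigma=\frac1m\sum_v d_H(v)^2 .
\]
If $H$ has $\pi$ unordered pairs of disjoint edges, then
\begin{equation}\label{eq:sigma}
\sigma=m+1-\frac{2\pi}{m},\qquad \sigma\le2\Delta(H).
\end{equation}

\begin{lemma}\label{lem:top}
If $m\ge1$ and $q_1(G)>n-2$, then $u(n+\sigma-u)\ge4m$.
\end{lemma}

\begin{proof}
Let $\theta=n-u>0$, and let $\bm x$ be a nonnegative eigenvector for $q_1(G)$ with $\one\T\bm x=1$. With $\bm f=B\T\bm x$, equation \eqref{eq:Q} gives $\theta\bm x=\one-B\bm f$. Multiplying by $\one\T$ and by $B\T$ gives $u=2\cdot\one\T\bm f$ and $(\theta I+B\T B)\bm f=2\cdot\one$. By the Cauchy--Schwarz inequality,
\[
u=4\cdot\one\T(\theta I+B\T B)^{-1}\one\ge\frac{4m^2}{\one\T(\theta I+B\T B)\one}=\frac{4m}{\theta+\sigma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bottom}
Let $m\ge1$.
\begin{enumerate}
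\item[(i)] If $n\ge5$, then $q_n(G)\ge(n-3)(n-1-m)/(n-1)$.
\item[(ii)] If $n\ge6$, then $(n+t)(m+1-t)\ge4m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:Q}, $t$ is the largest eigenvalue of $BB\T-J$. Testing with entries $1,1$ on the ends of an edge of $H$ and $-2$ on a third vertex shows that $t>0$. Let $\bm z$ be an eigenvector and $\bm f=B\T\bm z$. Then $t\bm z=B\bm f-(\one\T\bm z)\one$, and summing the entries gives $(n+t)\one\T\bm z=2\cdot\one\T\bm f$. In particular $\bm f\ne\bm 0$. Multiplying by $B\T$, we find that
\[
t\bm f=(B\T B-\kappa J)\bm f,\qquad \kappa=\frac4{n+t}.
\]
Let $0\le\kappa'\le\min\{\kappa,1/2\}$. Then $t$ is at most the largest eigenvalue of $B\T B-\kappa'J$. This matrix has diagonal entries $2-\kappa'$, and its other entries have modulus at most $1-\kappa'$. Hence
\begin{equation}\label{eq:row}
t\le m+1-\kappa' m .
\end{equation}
Since $t\le n-2$, we may take $\kappa'=2/(n-1)$ when $n\ge5$. This proves (i).

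If $\kappa\le1/2$, then (ii) is \eqref{eq:row} with $\kappa'=\kappa$. If $m=1$, then $t=2-\kappa$ and (ii) is an equality. In the remaining case $m\ge2$ and $0<t<2$, so
\[
(n+t)(m+1-t)-4m\ge(2+t)m+6-5t-t^2\ge(2-t)(5+t)>0.\qedhere
\]
\end{proof}

Define
\[
\eta=\frac1{n-1}+\frac{n}{(n-1)^2+1},
\]
and note that $\eta>2/(n-1)$ for $n>2$.

\begin{proposition}\label{prop:Q}
If $G\ne K_{n-1}^+$ is connected and has order $n\ge6$, then $s_Q(G)<2n-5+\eta$.
\end{proposition}

\begin{proof}
Suppose not. Since $s_Q(K_n)=n$, we have $m\ge1$. Write $q=q_n(G)\ge0$ and $\varepsilon=1/(n-1)\le1/5$. Our assumption says that
\begin{equation}\label{eq:assume}
u+q\le3-\eta<3-2\varepsilon .
\end{equation}
In particular, Lemma \ref{lem:top} applies. Its left side is increasing in $\sigma$, and in $u$ for $0\le u\le3$.

\smallskip\noindent\emph{Case 1: $m\le n-3$.}
By Lemmas \ref{lem:top} and \ref{lem:bottom}(ii) and $\sigma\le m+1$, both $\xi=n-u$ and $\xi=-t$ satisfy $(n-\xi)(\xi+m+1)\ge4m$. Their difference $s_Q(G)$ is at most the distance between the roots of this quadratic. Thus
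\[
s_Q(G)^2\le(n+m+1)^2-16m\le(2n-6)^2+16<(2n-5+2\varepsilon)^2,
\]
where the second inequality uses monotonicity in $m\ge1$. This is a contradiction.

\smallskip
From now on $m\ge n-2\ge4$. Put $\Delta=\Delta(H)$. Since $G$ is connected and is not $K_{n-1}^+$, the edges of $H$ do not form a star, so $\Delta\le m-1$. If $\Delta\ge3$, then $\pi\ge(m-\Delta)(\Delta-2)\ge m-3$. If $\Delta\le2$, then $\pi\ge m(m-3)/2\ge m-3$. Hence \eqref{eq:sigma} gives
\begin{equation}\label{eq:nonstar}
\sigma\le m-1+\frac6m .
\end{equation}

\smallskip\noindent\emph{Case 2: $m=n-2$.}
Lemma \ref{lem:bottom}(ii) becomes $q^2-(2n-3)q+2n-6\le0$, so
\[
q\ge\frac{2n-3-\sqrt{(2n-5)^2+8}}2>1-\frac2{2n-5}.
\]
Lemma \ref{lem:top} and \eqref{eq:nonstar} give
\[
u\Big(2n-3+\frac6{n-2}-u\Big)\ge4n-8 .
\]
For $n\ge8$ this forces $u\ge2$, so $u+q>3-2\varepsilon$. For $n=7$ we get $u>1.95$ and $q>7/9$, so $u+q>8/3=3-2\varepsilon$. For $n=6$ we get $u>1.849$ and $q>0.725$, whereas $3-\eta=167/65<2.57$. Each case contradicts \eqref{eq:assume}.

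\smallskip\noindent\emph{Case 3: $m=n-2+i$ with $i\ge1$.}
Proposition \ref{prop:das} gives $u\ge2+2(i-1)\varepsilon$. For $i=1$ we even have $u>2+\varepsilon$. This follows from Lemma \ref{lem:top} and \eqref{eq:nonstar}, because
\[
(2+\varepsilon)(2n-4+5\varepsilon)=4n-6+8\varepsilon+5\varepsilon^2<4m .
\]
Thus \eqref{eq:assume} yields
\begin{equation}\label{eq:theta}
0\le q<\vartheta:=\begin{cases}1-3\varepsilon,&i=1,\\ 1-2i\varepsilon,&i\ge2.\end{cases}
\end{equation}
In particular $2i\le n-2$. Let $w$ have minimum degree $\delta=n-1-\Delta$ in $G$, and put
\[
k=e(H-w)=m-\Delta=i-1+\delta\ge1 .
\]

Suppose first that $k\ge n-3$ and $2\Delta\le n-1$. By Lemma \ref{lem:top}, \eqref{eq:sigma} and \eqref{eq:assume},
\[
4(n-3+\Delta)\le4m<(3-2\varepsilon)(n-3+2\Delta+2\varepsilon).
\]
The leftmost expression minus the rightmost is decreasing in $\Delta$. At $2\Delta=n-1$ it equals $2-10\varepsilon+4\varepsilon^2>0$, a contradiction.

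If $k\ge n-3$ and $2\Delta\ge n$, then $2i=2(k+\Delta-n+2)\ge n-2$, so equality holds. We are therefore left with
\begin{equation}\label{eq:left}
k\le n-4,\qquad\text{or}\qquad k=n-3\ \text{ and }\ \vartheta=\varepsilon .
\end{equation}
Let $\tau$ be the least eigenvalue of $Q(G-w)$. Lemma \ref{lem:bottom}(i) gives $\tau\ge(n-4)(n-2-k)/(n-2)$. We claim that
\begin{equation}\label{eq:tau}
\tau\ge\vartheta+\frac{\vartheta}{\delta-\vartheta}.
\end{equation}
If $\delta\ge2$, the right side is at most $2\vartheta$. In the two alternatives of \eqref{eq:left} we have, respectively,
\[
\tau\ge2-\frac4{n-2}\ge2-6\varepsilon\ge2\vartheta,\qquad \tau\ge\frac12\ge2\vartheta .
\]
If $\delta=1$, then $k=i$ and the right side of \eqref{eq:tau} is $(1-\vartheta)^{-1}-(1-\vartheta)$. For $i=1$ this equals
\[
\frac{(n-4)(n+2)}{3(n-1)}\le\frac{3(n-4)}4\le\tau .
\]
For $2\le i\le(n-2)/2$ it is at most
\[
\frac{(n-5)(n+3)}{4(n-1)}\le\frac{n-4}2\le\tau .
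\]
This proves \eqref{eq:tau}. Now for every real vector $\bm z$,
\begin{align*}
\bm z\T Q(G)\bm z-\vartheta\|\bm z\|^2
&\ge\sum_{v\in N_G(w)}\big((z_w+z_v)^2+(\tau-\vartheta)z_v^2\big)-\vartheta z_w^2\\
&\ge\Big(\frac{\delta(\tau-\vartheta)}{1+\tau-\vartheta}-\vartheta\Big)z_w^2\ge0 .
\end{align*}
Hence $q\ge\vartheta$, contrary to \eqref{eq:theta}.
\end{proof}

For general $\alpha$, fix $\gamma=\alpha/(1-\alpha)\ge1$ and put
\[
M(G)=\frac{A_\alpha(G)}{1-\alpha}=Q(G)+(\gamma-1)D(G).
\]
This matrix is positive semidefinite, and $S_\alpha(G)=(1-\alpha)\spr M(G)$.

\begin{lemma}\label{lem:kite}
For $n\ge6$, we have $\spr M(K_{n-1}^+)\ge2n-5+\eta+(\gamma-1)(n-3)$.
\end{lemma}

\begin{proof}
Let $w$ be the pendant vertex and $c$ its neighbor. Let $\bm x$ be the unit vector that is constant on the clique and zero at $w$. Let $\bm z$ be the unit vector proportional to $(n-1)\bm e_w-\bm e_c$. With $Q=Q(K_{n-1}^+)$ and $D=D(K_{n-1}^+)$,
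\begin{align*}
\bm x\T Q\bm x-\bm z\T Q\bm z&=2n-5+\eta,\\
\bm x\T D\bm x-\bm z\T D\bm z&=n-3+\frac1{n-1}-\frac{n-2}{(n-1)^2+1}\ge n-3 .
\end{align*}
The Rayleigh principle completes the proof.
\end{proof}

The remaining graphs will be compared with a $3\times3$ matrix. We use a chord estimate for a resolvent, as in \cite[Lemma 2.4]{MZZ}, and the identity behind Mirsky's bound on the spread \cite{Mir}.

\begin{lemma}\label{lem:pendant}
If $G\ne K_{n-1}^+$ has order $n\ge6$, a dominating vertex and a vertex of degree one, then $\spr M(G)<\spr M(K_{n-1}^+)$. Also, $s_Q(K_{n-1}^+)=\sqrt{4n^2-20n+33}$.
\end{lemma}

\begin{proof}
Delete these two vertices to obtain a non-complete graph $F$ of order $h=n-2$. Put $g=\gamma h$. Then
\[
M(G)-\gamma I=\begin{pmatrix}g&1&\one\T\\1&0&\bm 0\T\\ \one&\bm 0&M(F)\end{pmatrix}.
\]
Suppose the spectrum of $M(F)$ lies in $[0,\ell]$, where $\ell>0$. Set $p=h-\one\T M(F)\one/\ell\in[0,h]$ and
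\[
Z_{\ell,p}=\begin{pmatrix}g&\sqrt{1+p}&\sqrt{h-p}\\ \sqrt{1+p}&0&0\\ \sqrt{h-p}&0&\ell\end{pmatrix}.
\]
Bounding a convex function $\chi$ on $[0,\ell]$ by its chord gives
\[
\one\T\chi(M(F))\one\le p\chi(0)+(h-p)\chi(\ell).
\]
Apply this to $\chi(s)=1/(\xi-s)$ for $\xi>\ell$, and to $\chi(s)=1/(s-\xi)$ for $\xi<0$. Taking Schur complements at the first coordinate shows that $M(G)-\gamma I-\xi I$ is negative (respectively, positive) definite whenever $Z_{\ell,p}-\xi I$ is. Therefore
\begin{equation}\label{eq:compare}
\spr M(G)\le\spr Z_{\ell,p}.
\end{equation}

Let $L=(\gamma+1)(h-1)$. The same construction applies to $K_{n-1}^+$, with $F=K_h$, $\ell=L$ and $p=0$. In that case $Z_{L,0}$ is the restriction of $M(K_{n-1}^+)-\gamma I$ to an invariant subspace, so $\spr M(K_{n-1}^+)=\spr Z_{L,0}$.

The characteristic polynomial of $Z_{\ell,p}$ is
\[
P_{\ell,p}(\xi)=\xi(\xi-\ell)(\xi-g)-(h+1)\xi+(1+p)\ell .
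\]
Let $\xi_{\ell,p}$ be its middle root. Computing the traces of $Z_{\ell,p}$ and its square gives
\begin{equation}\label{eq:mirsky}
(\spr Z_{\ell,p})^2=W(\ell)-3\Big(\xi_{\ell,p}-\frac{g+\ell}3\Big)^2,\qquad
W(\ell)=\frac43(g^2-g\ell+\ell^2)+4(h+1).
\end{equation}
The largest root of $P_{L,0}$ is at least $L>\gamma(h-1)$, and
\[
P_{L,0}(\gamma(h-1))=(h-1)(\gamma-1)(\gamma(h-1)-1)\ge0 .
\]
Hence $\xi_{L,0}\ge\gamma(h-1)$, and so
\begin{equation}\label{eq:third}
\frac{g+L}3-\xi_{L,0}\le\frac{h-1-\gamma(h-2)}3\le\frac13 .
\end{equation}
For $\gamma=1$ the root $h-1$ lies strictly between $0$ and $L$, so it is the middle root. Then \eqref{eq:mirsky} gives $s_Q(K_{n-1}^+)^2=W(L)-1/3=4n^2-20n+33$.

Return to $G$. Since $F$ is a spanning subgraph of $K_h-e$, Proposition \ref{prop:das} gives $q_1(F)\le2h-2-2/(h-1)$. Thus the spectrum of $M(F)$ lies in $[0,L']$, where $L'=L-2/(h-1)$.

If $\xi_{L,0}\ge(g+L)/3$, take $\ell=L$, so that $p>0$. The middle root of a monic cubic with real roots lies between its critical points, where the cubic is decreasing. As $P_{L,p}=P_{L,0}+pL$, we get $\xi_{L,p}>\xi_{L,0}$. Now \eqref{eq:compare} and \eqref{eq:mirsky} give $\spr M(G)<\spr Z_{L,0}$.

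If $\xi_{L,0}<(g+L)/3$, take $\ell=L'$. By \eqref{eq:compare}--\eqref{eq:third},
\[
(\spr M(G))^2\le W(L'),\qquad (\spr Z_{L,0})^2\ge W(L)-\frac13 .
\]
Finally, $L+L'-g=\gamma(h-2)+2h-2-2/(h-1)\ge2h-2$, so
\[
W(L)-W(L')=\frac43(L-L')(L+L'-g)\ge\frac{16}3 .
\]
Again $\spr M(G)<\spr Z_{L,0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spread}]
Let $G\ne K_{n-1}^+$ be connected. If $\Delta(G)-\delta(G)=n-2$, then Lemma \ref{lem:pendant} applies. Otherwise $\Delta(G)-\delta(G)\le n-3$, and Proposition \ref{prop:Q} and Lemma \ref{lem:kite} give
\[
\spr M(G)\le s_Q(G)+(\gamma-1)(n-3)<2n-5+\eta+(\gamma-1)(n-3)\le\spr M(K_{n-1}^+).
\]
The value of $s_Q(K_{n-1}^+)$ was computed in Lemma \ref{lem:pendant}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAA} S. Agarwal, C. Antley, J. Aulenbacher, G. Brooks, I. Gonzalez, L. Hawranick, W. Linz, L. Lu, A. Williams, Generalized Nordhaus--Gaddum inequalities for eigenvalues, arXiv:2607.15941.

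\bibitem{ABC} M. Aouchiche, F. K. Bell, D. Cvetkovi\'c, P. Hansen, P. Rowlinson, S. K. Simi\'c, D. Stevanovi\'c, Variable neighborhood search for extremal graphs. 16. Some conjectures related to the largest eigenvalue of a graph, European J. Oper. Res. 191 (2008), 661--676.

\bibitem{CW} Y.-J. Cheng, C.-w. Weng, Nordhaus--Gaddum inequality for the spectral radius of a graph of order $n$, arXiv:2506.11401.

\bibitem{Csi} P. Csikv\'ari, On a conjecture of V. Nikiforov, Discrete Math. 309 (2009), 4522--4526.

\bibitem{CRS} D. Cvetkovi\'c, P. Rowlinson, S. K. Simi\'c, Eigenvalue bounds for the signless Laplacian, Publ. Inst. Math. (Beograd) 81(95) (2007), 11--27.

\bibitem{Das04} K. C. Das, Maximizing the sum of the squares of the degrees of a graph, Discrete Math. 285 (2004), 57--66.

\bibitem{Das12} K. C. Das, Proof of conjectures involving the largest and the smallest signless Laplacian eigenvalues of graphs, Discrete Math. 312 (2012), 992--998.

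\bibitem{EA} C. Elphick, M. Aouchiche, Nordhaus--Gaddum and other bounds for the sum of squares of the positive eigenvalues of a graph, Linear Algebra Appl. 530 (2017), 150--159.

\bibitem{FF} Y.-Z. Fan, S. Fallat, Edge bipartiteness and signless Laplacian spread of graphs, Appl. Anal. Discrete Math. 6 (2012), 31--45.

\bibitem{LMG} Z. Lin, L. Miao, S.-G. Guo, The $A_\alpha$-spread of a graph, Linear Algebra Appl. 606 (2020), 1--22.

\bibitem{Liu} L. Liu, Two conjectures in spectral graph theory involving the linear combinations of graph eigenvalues, arXiv:2206.03723. See also: Graph limits and spectral extremal problems for graphs, SIAM J. Discrete Math. 38 (2024), 590--608.

\bibitem{LFWW} L. Liu, Y.-Z. Fan, Y. Wang, W. Wang, On the spread of graph-related matrices, arXiv:2412.14789.

\bibitem{MZZ} X. Meng, Y. Zhang, Z. Zhang, Complementary spectral extremals for weighted joins, arXiv:2612.16427.

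\bibitem{Mer} R. Merris, A note on Laplacian graph eigenvalues, Linear Algebra Appl. 285 (1998), 33--35.

\bibitem{Mir} L. Mirsky, The spread of a matrix, Mathematika 3 (1956), 127--130.

\bibitem{Nik07} V. Nikiforov, Eigenvalue problems of Nordhaus--Gaddum type, Discrete Math. 307 (2007), 774--780.

\bibitem{Nik17} V. Nikiforov, Merging the $A$- and $Q$-spectral theories, Appl. Anal. Discrete Math. 11 (2017), 81--107.

\bibitem{Nosal} E. Nosal, Eigenvalues of graphs, Master's thesis, University of Calgary, 1970.

\bibitem{OLAK} C. S. Oliveira, L. S. de Lima, N. M. M. de Abreu, S. Kirkland, Bounds on the $Q$-spread of a graph, Linear Algebra Appl. 432 (2010), 2342--2351.

\bibitem{Sta} R. P. Stanley, A bound on the spectral radius of graphs with $e$ edges, Linear Algebra Appl. 87 (1987), 267--269.

\bibitem{Ter} T. Terpai, Proof of a conjecture of V. Nikiforov, Combinatorica 31 (2011), 739--754.

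\end{thebibliography}

\end{document}
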